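\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,fullpage}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\title{\textbf{A short proof of the dependence and phase changes\\
in random $m$-ary search trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chern, Fuchs, Hwang and Neininger showed that the covariance of the
space requirement and either total path length of a random $m$-ary
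search tree changes its order at $m=14$, and that these parameters are
asymptotically independent for $3\le m\le26$ but periodically
dependent for $m\ge27$. We give a short proof of these results. All
three parameters are linear combinations of values and derivatives of
one random polynomial. This polynomial is a martingale after
normalization, and its second moment is exactly one contour integral.
Both phase changes occur when one pole of the integrand overtakes
another, and the limit laws follow from the basic martingale limit
theorems. The argument also yields $L_2$-convergence in the periodic
case, and a conjectured almost sure limit for the path lengths.
\end{abstract}

\section{Introduction}

An $m$-ary search tree, a data structure due to Muntz and Uzgalis
\cite{MU}, stores up to $m-1$ keys in each node. For $n$ keys in random
order, its number of nodes $S_n$ is asymptotically normal when
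$3\le m\le26$ and oscillates when $m\ge27$. The sum $K_n$ of the depths
of the keys and the sum $N_n$ of the depths of the nodes have limit
laws for every $m$.

Chern, Fuchs, Hwang and Neininger \cite{CFHN} determined how these
quantities depend on one another. They found that for
$X_n\in\{K_n,N_n\}$ the correlation coefficient satisfies
\[
  \rho(S_n,X_n)=\begin{cases}
  o(1),&\text{if }3\le m\le26;\\
  (\text{a periodic function of }\log n)+o(1),&\text{if }m\ge27,
  \end{cases}
\]
that $S_n$ and $X_n$ are even asymptotically independent in the first
range, and that the covariance has an earlier phase change, at $m=14$.
Their proof, the only one we know of, has three parts. Recurrences for
the individual variances and covariances are solved by asymptotic
transfer theorems, using expansions of the means and Dirichlet
integrals. The periodic limit law is obtained by a recursive coupling
estimate. Independence is obtained from a general contraction theorem
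in a Zolotarev metric, together with an invariant subspace of product
measures. The proof below needs none of these tools.

The thresholds come from the roots of the equation $p(z)=1$, where
\begin{equation}\label{p}
  p(z):=\frac{z(z+1)\cdots(z+m-2)}{m!}.
\end{equation}
One root is $2$; let $\alpha$ be the largest real part of the others.
We introduce a random polynomial $W_n(s)$ and compute
$\E[W_n(s)W_n(t)]$ exactly. When $s$ and $t$ are roots, its growth is
decided by a competition between two poles, at $s+t-1$ and at $2$. The
fluctuations of the path lengths come from the root $2$, and those of
$S_n$ from the other roots. Thus \emph{the covariance changes its order
when $\alpha+1$ passes $2$, and the variance of $S_n$ when $2\alpha-1$
does}. Independence has an equally simple cause: \emph{the normalized
path length is essentially fixed by the first few keys, whereas for
$m\le26$ the normalized space requirement forgets them}.

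\section{Random $m$-ary search trees}

Fix $m\ge3$ and insert independent uniform keys $U_1,U_2,\dots\in[0,1]$
into a tree that starts as one empty node. A node accepts keys until it
holds $m-1$ of them. At that moment it receives $m$ empty children, one
for each interval cut out by its keys, and later keys are passed to the
appropriate child. After $n$ insertions we have the random $m$-ary
search tree with $n$ keys.

\subsection{Space requirement and the two path lengths}

Call a node with at most $m-2$ keys a \emph{bucket}. Let $k_j$ be the
number of keys already in the bucket that receives $U_j$, and let $d_j$
be the depth of that bucket. The space requirement (the number of
nonempty nodes), the key path length (KPL) and the node path length
(NPL) are
\begin{equation}\label{SKN}
  S_n=\sum_{j\le n}\mathbf 1_{\{k_j=0\}},\qquad
  K_n=\sum_{j\le n}d_j,\qquad
  N_n=\sum_{j\le n}d_j\mathbf 1_{\{k_j=0\}}.
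\end{equation}

We use two standard descriptions of the model \cite{Mah}.
\begin{itemize}
\item \emph{Growth.} Let $\cF_n$ be the finite $\sigma$-field generated
by the relative order of $U_1,\dots,U_n$. Given $\cF_{n-1}$, the key
$U_n$ falls into each of the $n$ gaps with probability $1/n$. A bucket
with $k$ keys owns $k+1$ gaps.
\item \emph{Splitting.} Let $V=(V_1,\dots,V_m)$ be the spacings of
$[0,1]$ made by $U_1,\dots,U_{m-1}$. The subtrees of the root, each
indexed by its own number of keys, are independent copies of the whole
process. They are independent of $V$ and of their sizes
$(I_1,\dots,I_m)$ at any time $n\ge m-1$. These sizes are uniform over
the $\binom n{m-1}$ tuples of nonnegative integers with sum $n-m+1$,
and $I_r/n\to V_r$ almost surely.
\end{itemize}

\subsection{Earlier results and methods}

Write $\cR$ for the set of roots of $p(z)=1$ and
$\cR^*:=\cR\setminus\{2\}$. Like \cite{CFHN}, we take as given the
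classical facts about this polynomial; see \cite{MP},
\cite[Sec.~3.3]{Mah} and \cite{FK}.
\begin{itemize}
\item The $m-1$ roots are simple, and
$\alpha=\max_{\lambda\in\cR^*}\Re\lambda<2$.
\item $\alpha<1$ for $m\le13$; $1<\alpha<\frac32$ for $14\le m\le26$;
and $\alpha>\frac32$ for $m\ge27$.
\item For $m\ge14$, the roots with real part $\alpha$ are
$\lambda_2=\alpha+i\beta$ and $\lambda_3=\alpha-i\beta$, with $\beta>0$.
\end{itemize}
Put $H_m:=\sum_{j\le m}j^{-1}$, $H_m^{(2)}:=\sum_{j\le m}j^{-2}$, and
\[
  A_\lambda:=\frac1{\lambda(\lambda-1)p'(\lambda)}\quad(\lambda\in\cR),
  \qquad \phi:=A_2=\frac1{2(H_m-1)},\qquad
  \theta:=\frac{2A_{\lambda_2}}{\Gamma(\lambda_2)}.
\]
In particular $1/p'(2)=2\phi$. Mahmoud and Pittel \cite{MP} proved
\begin{equation}\label{VS}
  \V(S_n)\sim\begin{cases}
  C_Sn,&\text{if }3\le m\le26;\\
  F_1(\beta\log n)\,n^{2\alpha-2},&\text{if }m\ge27,
  \end{cases}
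\end{equation}
with $F_1$ as in \eqref{F1} below, and Mahmoud \cite[Sec.~3.5]{Mah}
proved
\begin{equation}\label{VK}
  \V(K_n)\sim C_Kn^2,\qquad
  C_K=4\phi^2\Bigl(\frac{(m+1)H_m^{(2)}-2}{m-1}-\frac{\pi^2}6\Bigr).
\end{equation}
For the limit behavior of $S_n$ see \cite{MP,LM,CH} when $m\le26$, and
Chauvin and Pouyanne \cite{CP} and Fill and Kapur \cite{FK27} when
$m\ge27$. The limit law of $K_n$ is due to Neininger and R\"uschendorf
\cite{NR}. We do not assume any of these univariate results; they come
out of the proof, as does the positivity of $C_S$, $C_K$ and $F_1$.

Several of our ideas have a history. For binary search trees, the
profile polynomial martingale is due to Jabbour-Hattab \cite{JH}, its
covariance function was used in \cite{CDJ}, and its derivative is
R\'egnier's martingale \cite{Reg} for the path length; see
\cite{CKMR,Sul}. Drmota, Janson and Neininger \cite{DJN} studied the
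profile polynomial of the keys of an $m$-ary search tree, which is not
a martingale. Our $W_n(s)$ weights the buckets instead, and at the
roots it reduces to the eigenvector projections of \cite{CP}. Solving
the splitting recurrence in terms of the roots goes back to \cite{MP},
and the polynomial $q$ in Proposition~\ref{exact} encodes initial
values as in \cite{FK}. The martingale differences in
Section~\ref{small} are those used for urns by Bai and Hu \cite{BH} and
Janson \cite{Jan}. That normal limits for such urns are mixing, in the
sense of \cite{AE}, is also known; see \cite{Jan}. Our contribution is
the reduction of the joint problem to $W_n$, and the single formula
that gives all its second moments.

\subsection{Covariances, joint limit laws and phase changes}

The four theorems below are Theorems 2.1, 2.3, 2.6 and 2.7 of
\cite{CFHN}, the last in a stronger form. With $\psi=\Gamma'/\Gamma$,
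define\footnote{The formula for $F_2$ printed in the arXiv version of
\cite{CFHN} differs from \eqref{F2} in its prefactor and in two
coefficients. These are slips in the last simplification: substituting
the Dirichlet integral evaluated there gives \eqref{F2}.}
\begin{align}
  h(s)&:=(s+m-1)\bigl(H_m-1-\psi(s+m)\bigr)+s\psi(s+1)+(m-1)\psi(2),
  \notag\\
  F_2(x)&:=\frac{2\phi}{m-1}\,\Re\bigl(\theta h(\lambda_2)e^{ix}\bigr).
  \label{F2}
\end{align}

\begin{thm}\label{TK}
There is a constant $C_R$ such that
\[
  \Cov(S_n,K_n)=\begin{cases}
  C_Rn+o(n),&\text{if }3\le m\le13;\\
  F_2(\beta\log n)\,n^\alpha+o(n^\alpha),&\text{if }m\ge14.
  \end{cases}
\]
\end{thm}

\begin{thm}\label{TN}
We have $\V(N_n-\phi K_n)=o(n^2)$, $\V(N_n)\sim\phi^2C_Kn^2$, and
\[
  \Cov(S_n,N_n)=\begin{cases}
  2\phi C_Sn\log n+O(n),&\text{if }3\le m\le13;\\
  \phi F_2(\beta\log n)\,n^\alpha+o(n^\alpha),&\text{if }m\ge14.
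  \end{cases}
\]
\end{thm}

Dividing by the standard deviations gives the correlations.

\begin{cor}\label{rho}
We have $\rho(K_n,N_n)\to1$ and, for $X_n\in\{K_n,N_n\}$,
\[
  \rho(S_n,X_n)=\begin{cases}
  o(1),&\text{if }3\le m\le26;\\
  F_2(\beta\log n)\big/\sqrt{C_KF_1(\beta\log n)}+o(1),
  &\text{if }m\ge27.
  \end{cases}
\]
\end{cor}

The limit laws are described by distributional equations. In these, the
superscripts $(r)$ denote independent copies of the left-hand side,
independent of $V$, and
\[
  b(V):=1+2\phi\sum_{1\le r\le m}V_r\log V_r .
\]

\begin{thm}\label{Tsmall}
Let $3\le m\le26$, $X_n\in\{K_n,N_n\}$ and $Q_n=(X_n,S_n)$. Then
\[
  \Cov(Q_n)^{-1/2}(Q_n-\E Q_n)\tod(X,\cN),
\]
where $\cN$ is standard normal and independent of $X$. The limit is the
only law with mean zero and identity covariance matrix that satisfies
\begin{equation}\label{fixsmall}
  (X,\cN)\eqd\Bigl(\sum_rV_rX^{(r)}+C_K^{-1/2}b(V),\
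  \sum_rV_r^{1/2}\cN^{(r)}\Bigr).
\end{equation}
\end{thm}

\begin{thm}\label{Tlarge}
Let $m\ge27$ and $X_n\in\{\phi K_n,N_n\}$. There are a real random
variable $K$ and a complex random variable $\Lambda$, both functions of
the keys, such that
\[
  \Bigl(\frac{X_n-\E X_n}{n},\frac{S_n-\phi n}{n^{\alpha-1}}\Bigr)
  -\bigl(\phi K,\Re(n^{i\beta}\Lambda)\bigr)\longrightarrow0
  \quad\text{in }L_2.
\]
In particular, the minimal $L_2$-distance $\ell_2$ between the laws of
the two vectors tends to zero. The law of $(K,\Lambda)$ is the only one
with mean $(0,\theta)$ and finite second moments that satisfies
\begin{equation}\label{fixlarge}
  (K,\Lambda)\eqd\Bigl(\sum_rV_rK^{(r)}+b(V),\
  \sum_rV_r^{\lambda_2-1}\Lambda^{(r)}\Bigr).
\end{equation}
\end{thm}

Section~\ref{cov} proves the first two theorems and Section~\ref{laws}
the last two. Section~\ref{ext} adds almost sure convergence of the
path lengths.

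\section{Covariance of space requirement and path lengths}\label{cov}

We write $\wt Z:=Z-\E Z$. Covariances of complex variables are
bilinear: $\Cov(Z,Z_*)=\E[\wt Z\wt Z_*]$.

\subsection{Preliminaries: a weighted profile polynomial}

Let
\[
  e_n(s):=[x^n](1-x)^{-s}=\frac{s(s+1)\cdots(s+n-1)}{n!}.
\]
Then $e_{m-1}=mp$, and Stirling's formula gives, uniformly on compact
sets,
\begin{equation}\label{stirling}
  e_n(s)=n^{s-1}\bigl(1/\Gamma(s)+O(1/n)\bigr).
\end{equation}
Give a bucket of depth $d$ with $k$ keys the weight $e_k(s)p(s)^d$, and
let $W_n(s)$ be the total weight of the buckets, empty ones included,
after $n$ insertions. Note that $W_0=1$ and $W_n(2)=n+1$.

When a bucket fills, its $m$ children have total weight
$mp(s)^{d+1}=e_{m-1}(s)p(s)^d$. So every insertion replaces $e_k$ by
$e_{k+1}$ in one term, and
\begin{equation}\label{inc}
  W_n(s)-W_{n-1}(s)=w_{k_n}(s)\,p(s)^{d_n},\qquad
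  w_k(s):=e_{k+1}(s)-e_k(s)=\frac{s-1}{k+1}\,e_k(s).
\end{equation}
A bucket with $k$ keys is chosen with probability $(k+1)/n$. Hence
\begin{equation}\label{mart}
  \E[W_n(s)\mid\cF_{n-1}]=\Bigl(1+\frac{s-1}n\Bigr)W_{n-1}(s),
  \qquad \E W_n(s)=e_n(s).
\end{equation}

\begin{lem}\label{rep}
Every function on $\{0,\dots,m-2\}$ is a linear combination of the
functions $k\mapsto w_k(\lambda)$, $\lambda\in\cR$. In particular
$\mathbf 1_{\{k=0\}}=\sum_{\lambda\in\cR}A_\lambda w_k(\lambda)$.
Moreover, there are constants $B_\lambda,B^*_\lambda$ such that
\begin{align}
  S_n&=\phi n+\sum_{\lambda\in\cR^*}A_\lambda\bigl(W_n(\lambda)-1\bigr),
  \label{S}\\
  \wt K_n&=2\phi\,\wt W_n'(2)
     +\sum_{\lambda\in\cR^*}B_\lambda\wt W_n(\lambda),\label{K}\\
  \wt N_n&=\phi\wt K_n+\sum_{\lambda\in\cR^*}
     \Bigl(\frac{A_\lambda}{p'(\lambda)}\,\wt W_n'(\lambda)
     +B^*_\lambda\wt W_n(\lambda)\Bigr).\label{N}
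\end{align}
\end{lem}

\begin{proof}
Since $e_k$ has degree $k$ and the roots are distinct, the square
matrix $(e_k(\lambda))$ is invertible. As $1\notin\cR$, so is
$(w_k(\lambda))$. For $k\le m-2$ the function $e_k(z)/(z(p(z)-1))$ is
$O(z^{-2})$ at infinity, so its residues sum to zero:
$\sum_\lambda e_k(\lambda)/(\lambda p'(\lambda))=e_k(0)
=\mathbf 1_{\{k=0\}}$. Divide by $k+1$ to get the stated expansion.

Now let $f(k)=\sum_\lambda a_\lambda w_k(\lambda)$. Summing \eqref{inc}
and its derivative at the roots gives
\[
  \sum_{j\le n}f(k_j)=\sum_{\lambda\in\cR} a_\lambda(W_n(\lambda)-1),
  \qquad
  \sum_{j\le n}d_jf(k_j)=\sum_{\lambda\in\cR}\frac{a_\lambda}{p'(\lambda)}
  \Bigl(W_n'(\lambda)-\sum_{j\le n}w'_{k_j}(\lambda)\Bigr).
\]
The innermost sum is again of the first kind. Apply this to
\eqref{SKN}, with $f(k)=\mathbf 1_{\{k=0\}}$ and with $f(k)=1=w_k(2)$,
and use $\wt W_n(2)=0$.
\end{proof}

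\subsection{An exact second moment and its poles}

At the root of the tree we have, for $n\ge m-1$,
\begin{equation}\label{split}
  W_n(s)=p(s)\sum_{1\le r\le m}W^{(r)}_{I_r}(s),
\end{equation}
where $W^{(r)}$ belongs to the $r$th subtree.

\begin{pro}\label{exact}
For $s,t\in\mathbb C$ put $u:=s+t-1$, $y:=p(s)p(t)$ and
\[
  q(z):=\sum_{0\le k\le m-2}e_k(s)e_k(t)\,\frac{p(z)}{(z+k)e_k(z)},
\]
which is a polynomial in $z,s,t$. Then, for all $n\ge0$,
\begin{equation}\label{contour}
  \E[W_n(s)W_n(t)]=\frac1{2\pi i}\oint
  \Bigl(\frac{(m-1)y}{z-u}+q(z)\Bigr)\frac{e_n(z)}{p(z)-y}\dd z,
\end{equation}
where the contour surrounds all poles.
\end{pro}

\begin{proof}
Call the two sides $f_n$ and $J_n$. We check that they have the same
initial values and satisfy the same recurrence.

For $n\le m-2$ we have $f_n=e_n(s)e_n(t)$, and the integrand equals
\[
  \sum_k e_k(s)e_k(t)\,\frac{e_n(z)}{(z+k)e_k(z)}+O(z^{-2})
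  \qquad(z\to\infty).
\]
The fraction is a polynomial if $k<n$, is $1/(z+n)$ if $k=n$, and is
$O(z^{-2})$ if $k>n$. So $J_n=f_n$.

Let $n\ge m-1$. Then $e_n/p$ is a polynomial. Extracting the
coefficient of $x^{n-m+1}$ from $(1-x)^{-s}(1-x)^{-t}(1-x)^{-(m-2)}$
gives
\begin{equation}\label{conv}
  m\,\E[e_{I_1}(s)e_{I_2}(t)]
  =\frac{m\,e_{n-m+1}(u+m-1)}{\binom n{m-1}}=\frac{e_n(u)}{p(u)}.
\end{equation}
Therefore \eqref{split} and \eqref{mart} yield
\[
  f_n-my\,\E f_{I_1}=m(m-1)y\,\E[e_{I_1}(s)e_{I_2}(t)]
  =(m-1)y\,\frac{e_n(u)}{p(u)}.
\]
The case $t=1$ of \eqref{conv} reads $m\,\E e_{I_1}(z)=e_n(z)/p(z)$.
So the factor $p(z)-y$ cancels in
\[
  J_n-my\,\E J_{I_1}=\frac1{2\pi i}\oint
  \Bigl(\frac{(m-1)y}{z-u}+q(z)\Bigr)\frac{e_n(z)}{p(z)}\dd z
  =(m-1)y\,\frac{e_n(u)}{p(u)}.\qedhere
\]
\end{proof}

Let $c_n(s,t):=\Cov(W_n(s),W_n(t))$ and
\[
  \Phi(s,t):=\frac{(m-1)y}{(p(u)-y)\Gamma(u)}-\frac1{\Gamma(s)\Gamma(t)}.
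\]
For $y$ near $1$, let $\nu=\nu(s,t)$ be the solution of $p(\nu)=y$
near $2$. It is analytic in $(s,t)$.

\begin{lem}\label{poles}
Let $\lambda,\mu\in\cR$ and $\sigma:=\Re(\lambda+\mu)-2$. For every
sufficiently small $\ve>0$ there is a neighborhood of $(\lambda,\mu)$
on which, uniformly,
\begin{itemize}
\item[(i)] $c_n(s,t)=O(n^{\max\{\sigma,1\}+\ve})$;
\item[(ii)] $c_n(s,t)=\Phi(s,t)\,n^{s+t-2}+O(n^{\sigma-\ve})$, if
$\sigma>1$;
\item[(iii)] $c_n(s,t)=\Psi(s,t)\,n^{\nu(s,t)-1}+O(n^{1-\ve})$, if
$\sigma<1$, where $\Psi$ is analytic near $(\lambda,\mu)$.
\end{itemize}
These estimates may be differentiated in $s$ and $t$, with the same
error terms.
\end{lem}

\begin{proof}
At $(s,t)=(\lambda,\mu)$, the possible poles in \eqref{contour} are the
points of $\cR$ and the point $u$, which has real part $\sigma+1$. They
move continuously with $(s,t)$. Integrate over a fixed rectangle around
them, with right side on $\Re z=\max\{\sigma,1\}+1+\ve$. By
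\eqref{stirling}, both the integral and $e_n(s)e_n(t)$ obey the bound
in (i).

If $\sigma\ne1$, there is a single rightmost point among the possible
poles, and it is at most a simple pole. It is $u$ if $\sigma>1$, and
$\nu$ if $\sigma<1$. Move the right side across it, to
$\Re z=\max\{\sigma,1\}+1-\ve$. The residue is
$(m-1)y\,e_n(u)/(p(u)-y)$ in the first case, and an analytic function
times $e_n(\nu)$ in the second. Subtract $e_n(s)e_n(t)$, which in the
second case is absorbed by the error, and apply \eqref{stirling}. The
last assertion follows from Cauchy's inequalities.
\end{proof}

Derivatives of $c_n$ are covariances of derivatives of $W_n$. Taking
$\mu=\bar\lambda$ in (i), we find that for $\lambda\in\cR^*$ and every
$\ve>0$,
\begin{equation}\label{rough}
  \E|\wt W_n(\lambda)|^2+\E|\wt W_n'(\lambda)|^2=O(n^{\tau+\ve}),
  \qquad\tau:=\max\{1,2\alpha-2\}.
\end{equation}
Here $\tau<2$ always, and $\tau<\alpha$ when $m\ge14$. When $\sigma<1$,
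part (iii) and $\partial_t\nu(\lambda,\mu)=2\phi p'(\mu)$ give
\begin{equation}\label{linear}
\begin{split}
  c_n(\lambda,\mu)&=\Psi(\lambda,\mu)\,n+o(n),\\
  \partial_tc_n(\lambda,\mu)&=2\phi p'(\mu)\Psi(\lambda,\mu)\,n\log n
  +\partial_t\Psi(\lambda,\mu)\,n+o(n).
\end{split}
\end{equation}

Only one explicit calculation remains. The first term of $\Phi$ is
$\kappa/\Gamma(u)$, where $\kappa=(m-1)/(p(u)/y-1)$. At $t=2$ we have
$p(u)/y=(s+m-1)/s$. Using $p'(z)/p(z)=\psi(z+m-1)-\psi(z)$, we get at
$t=2$
\[
  \kappa=s,\qquad \partial_t\log\kappa
  =\frac{s+m-1}{m-1}\bigl(H_m-1-\psi(s+m)+\psi(s+1)\bigr).
\]
Consequently
\begin{equation}\label{Phi}
  \Phi(s,2)=0,\qquad
  \partial_t\Phi(s,2)
  =\frac{\partial_t\log\kappa-\psi(s+1)+\psi(2)}{\Gamma(s)}
  =\frac{h(s)}{(m-1)\Gamma(s)}.
\end{equation}
By symmetry $\Phi(2,t)=0$, so $h(2)=0$.

\subsection{Space requirement and KPL}

\paragraph{Variance of $S_n$.}
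By \eqref{S}, $\V(S_n)=\sum_{\lambda,\mu\in\cR^*}
A_\lambda A_\mu c_n(\lambda,\mu)$. If $m\le26$, then $\sigma<1$ for all
pairs, and \eqref{linear} gives $\V(S_n)=C_Sn+o(n)$ with
\begin{equation}\label{CS}
  C_S=\sum_{\lambda,\mu\in\cR^*}A_\lambda A_\mu\Psi(\lambda,\mu).
\end{equation}
If $m\ge27$, use Lemma~\ref{poles}(ii) for
$\lambda,\mu\in\{\lambda_2,\lambda_3\}$ and (i) for the other pairs.
This gives $\V(S_n)=(F_1(\beta\log n)+o(1))n^{2\alpha-2}$ with
\begin{equation}\label{F1}
  F_1(x)=2|A_{\lambda_2}|^2\Phi(\lambda_2,\lambda_3)
  +2\Re\bigl(A_{\lambda_2}^2\Phi(\lambda_2,\lambda_2)e^{2ix}\bigr).
\end{equation}

\paragraph{Variance of $K_n$.}
Apply $\partial_s\partial_t$ to (ii) at $(2,2)$. By \eqref{Phi} and
symmetry the logarithmic terms vanish, and
$\V(W_n'(2))=h'(2)n^2/(m-1)+o(n^2)$. Direct differentiation gives
$h'(2)=(m+1)H_m^{(2)}-2-(m-1)\pi^2/6$. By \eqref{K} and \eqref{rough},
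$\V(K_n)=C_Kn^2+o(n^2)$.

\paragraph{Proof of Theorem~\ref{TK}.}
By \eqref{S} and \eqref{K},
\[
  \Cov(S_n,K_n)=2\phi\sum_{\lambda\in\cR^*}A_\lambda\,
  \partial_tc_n(\lambda,2)
  +\sum_{\lambda,\mu\in\cR^*}A_\lambda B_\mu c_n(\lambda,\mu).
\]
If $m\le13$, then \eqref{linear} applies to every term. Since $W_n(2)$
is deterministic, $c_n(\lambda,2)=0$, which forces $\Psi(\lambda,2)=0$.
So no logarithm appears, and the sum is $C_Rn+o(n)$.

If $m\ge14$, the double sum is $o(n^\alpha)$ by \eqref{rough}. By (i),
so are the terms of the first sum with
$\lambda\notin\{\lambda_2,\lambda_3\}$. By (ii) and \eqref{Phi}, the two
remaining terms contribute
\[
  4\phi\,\Re\bigl(A_{\lambda_2}\partial_t\Phi(\lambda_2,2)\,
  n^{\lambda_2}\bigr)+o(n^\alpha)
  =F_2(\beta\log n)\,n^\alpha+o(n^\alpha).
\]
This proves the theorem.\qed

\medskip
We note that $F_2$ is not identically zero. Indeed,
$(s+m-1)\psi(s+m)-s\psi(s+1)=\sum_{1\le j<m}(\psi(s+j)+1)$ by
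telescoping. With $h(2)=0$ and the series for $\psi$, this gives
\[
  \frac{h(s)}{s-2}=H_m-1-\sum_{l\ge1}\frac{\min\{l,m-1\}}{(l+2)(l+s)},
\]
whose imaginary part is positive when $\Im s>0$.

\subsection{Space requirement and NPL}

\paragraph{Proof of Theorem~\ref{TN}.}
By \eqref{N} and \eqref{rough}, $\V(N_n-\phi K_n)=O(n^{\tau+\ve})=o(n^2)$,
and the estimate for $\V(N_n)$ follows. If $m\ge14$, then also
$\Cov(S_n,N_n-\phi K_n)=O(n^{\tau+\ve})=o(n^\alpha)$ by the
Cauchy--Schwarz inequality. If $m\le13$, then \eqref{N},
\eqref{linear} and \eqref{CS} give
\[
  \Cov(S_n,N_n-\phi K_n)=\sum_{\lambda,\mu\in\cR^*}
  \frac{A_\lambda A_\mu}{p'(\mu)}\,\partial_tc_n(\lambda,\mu)+O(n)
  =2\phi C_Sn\log n+O(n).
\]
In both cases, add $\phi\,\Cov(S_n,K_n)$ from Theorem~\ref{TK}.\qed

\section{Joint limit laws for space requirement and path lengths}
\label{laws}

\subsection{The common limit of KPL and NPL}\label{common}

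By \eqref{mart}, $M_n(s):=W_n(s)/e_n(s)$ is a martingale with mean $1$
for $\Re s>0$, and $M_n(2)=1$. Hence
\[
  G_n:=2\phi M_n'(2)=\frac{2\phi\,\wt W_n'(2)}{n+1}
\]
is a real centered martingale, and we have shown that
$\E G_n^2\to C_K$. So $G_n$ converges almost surely and in $L_2$ to a
centered variable $K$ with variance $C_K$. By \eqref{K}, \eqref{N} and
\eqref{rough}, for all $m\ge3$,
\begin{equation}\label{L2}
  \wt K_n/n\to K\quad\text{and}\quad \wt N_n/n\to\phi K
  \qquad\text{in }L_2.
\end{equation}

Dividing \eqref{split} by $e_n(s)$ gives
\begin{equation}\label{splitM}
  M_n(s)=\sum_rp(s)\frac{e_{I_r}(s)}{e_n(s)}\,M^{(r)}_{I_r}(s).
\end{equation}
By \eqref{stirling}, almost surely the $r$th coefficient tends to
$p(s)V_r^{s-1}$ locally uniformly in $\Re s>0$, so its derivative
converges too. Differentiate at $s=2$, multiply by $2\phi=1/p'(2)$ and
let $n\to\infty$. We obtain
\begin{equation}\label{fixK}
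  K=\sum_rV_rK^{(r)}+b(V)\qquad\text{almost surely},
\end{equation}
where $K^{(r)}$ is the limit belonging to the $r$th subtree. Since
$b(V)$ is not almost surely zero, neither is $K$. Thus $C_K>0$.

For the uniqueness statements we iterate the equations $\ell$ times.
Attach independent copies of $V$ to the nodes of the infinite $m$-ary
tree, and for a node $v$ of depth $\ell$ let $L_v$ be the product of the
spacings along the path to $v$. Then $\sum_vL_v=1$, and for $x>1$
\begin{equation}\label{Lv}
  \E\sum_vL_v^x=\Bigl(\E\sum_rV_r^x\Bigr)^\ell\to0\qquad(\ell\to\infty).
\end{equation}
Any centered square-integrable solution $K^*$ of the distributional
form of \eqref{fixK} has the law of $b_\ell+\sum_vL_vK^*_v$. Here
$b_\ell$ is a fixed function of the spacings, and the $K^*_v$ are
independent copies of $K^*$, independent of the spacings. By
\eqref{Lv}, the sum tends to $0$ in $L_2$. In particular $b_\ell\tod K$.

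\subsection{The periodic case: $m\ge27$}

\paragraph{Proof of Theorem~\ref{Tlarge}.}
By Lemma~\ref{poles}(ii) at $(\lambda_2,\lambda_3)$, the martingale
$\theta M_n(\lambda_2)$ is bounded in $L_2$. Let $\Lambda$ be its limit,
almost surely and in $L_2$; then $\E\Lambda=\theta$. For
$\lambda\in\cR^*\setminus\{\lambda_2,\lambda_3\}$, \eqref{mart} and
Lemma~\ref{poles}(i) give $\|W_n(\lambda)\|_2=o(n^{\alpha-1})$. So
\eqref{S} and \eqref{stirling} show that, in $L_2$,
\[
  \frac{S_n-\phi n}{n^{\alpha-1}}
  =\frac{2\Re\bigl(A_{\lambda_2}e_n(\lambda_2)M_n(\lambda_2)\bigr)}
  {n^{\alpha-1}}+o(1)=\Re(n^{i\beta}\Lambda)+o(1).
\]
Together with \eqref{L2}, this is the asserted convergence. Letting
$n\to\infty$ in \eqref{splitM} at $s=\lambda_2$ gives
$\Lambda=\sum_rV_r^{\lambda_2-1}\Lambda^{(r)}$ almost surely. With
\eqref{fixK}, this proves \eqref{fixlarge}.

Any square-integrable solution $(K^*,\Lambda^*)$ with mean $(0,\theta)$
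has, for every $\ell$, the law of
\[
  \Bigl(b_\ell,\ \theta\sum_vL_v^{\lambda_2-1}\Bigr)
  +\sum_v\bigl(L_vK^*_v,\ L_v^{\lambda_2-1}(\Lambda^*_v-\theta)\bigr).
\]
The last sum tends to $0$ in $L_2$ by \eqref{Lv}, because
$2\alpha-2>1$. The first term does not depend on the solution, so the
solution is unique.\qed

\paragraph{Positivity of $F_1$.}
By Lemma~\ref{poles}(ii) and \eqref{F1},
$F_1(x)=\V(\Re(e^{ix}\Lambda))$. Suppose this is zero. Conditioning on
$V$ in \eqref{fixlarge} and using continuity, we see that
$\Re(e^{ix}\theta\sum_rv_r^{\lambda_2-1})$ is constant on the closed
simplex. But at $(v,1-v,0,\dots,0)$ it equals
$\Re(e^{ix}\theta)+\Re(e^{ix}\theta v^{\lambda_2-1})+O(v)$, which is not
constant as $v\downarrow0$, since $\alpha<2$. Hence the continuous
periodic function $F_1$ has a positive minimum.

\subsection{The independent case: $3\le m\le26$}\label{small}

We use the martingale central limit theorem
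\cite[Corollary~3.1]{HH} in its simplest form. If the differences in
the $n$th row of a martingale array are bounded by constants tending to
$0$, and the sum of their conditional variances tends in probability to
a constant $c>0$, then the row sums tend in law to the centered normal
distribution with variance $c$.

\paragraph{Martingale differences.}
Write $\wt S_n=\sum_{j\le n}D_{n,j}$ with
$D_{n,j}:=\E[S_n\mid\cF_j]-\E[S_n\mid\cF_{j-1}]$. By \eqref{S},
\eqref{mart} and \eqref{inc},
\[
  D_{n,j}=g_{n,j}(k_j)-\E[g_{n,j}(k_j)\mid\cF_{j-1}],\qquad
  g_{n,j}(k):=\sum_{\lambda\in\cR^*}A_\lambda w_k(\lambda)
  \prod_{j<l\le n}\Bigl(1+\frac{\lambda-1}l\Bigr).
\]
The function $g_{n,j}$ is real. Since
$|1+z|\le\exp(\Re z+|z|^2/2)$, it is $O((n/j)^\eta)$, where
$\eta:=\max\{\alpha-1,0\}<\frac12$. In particular $D_{n,j}=O(n^\eta)=o(\sqrt n)$
uniformly.

\paragraph{Conditional variances.}
If $f(k)=\sum_\lambda a_\lambda w_k(\lambda)$, then \eqref{inc},
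\eqref{mart} and \eqref{rough} give
\[
  \E[f(k_j)\mid\cF_{j-1}]
  =\sum_{\lambda\in\cR}a_\lambda\frac{\lambda-1}j\,W_{j-1}(\lambda)
  \to a_2\quad\text{in }L_2.
\]
By Lemma~\ref{rep}, the probabilities
$P_j(k):=\Prob(k_j=k\mid\cF_{j-1})$ therefore converge in $L_2$ to
constants $P(k)$, with $P(0)=\phi$. Now
\[
  v_{n,j}:=\E[D_{n,j}^2\mid\cF_{j-1}]
  =\frac12\sum_{k,l}P_j(k)P_j(l)\bigl(g_{n,j}(k)-g_{n,j}(l)\bigr)^2.
\]
Let $v^*_{n,j}$ be the deterministic number obtained on replacing $P_j$
by $P$. Then $\E|v_{n,j}-v^*_{n,j}|\le(n/j)^{2\eta}\ve_j$ for a sequence
$\ve_j\to0$, and these bounds sum to $o(n)$ because $2\eta<1$. Since
$\sum_j\E v_{n,j}=\V(S_n)=C_Sn+o(n)$, it follows that
\begin{equation}\label{bracket}
  \frac1n\sum_{j\le n}v^*_{n,j}\to C_S\qquad\text{and}\qquad
  \frac1n\sum_{j\le n}v_{n,j}\to C_S\quad\text{in }L_1.
\end{equation}
For small $\delta>0$ and $(1-\delta)n\le j\le n$ we have
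$g_{n,j}(k)=\mathbf 1_{\{k=0\}}-\phi+O(\delta)$, and so
$v^*_{n,j}=\phi(1-\phi)+O(\delta)$. As $0<\phi\le\frac35$, this shows
that $C_S>0$. The proofs of \eqref{VS}, \eqref{VK} and
Corollary~\ref{rho} are now complete.

\paragraph{Proof of Theorem~\ref{Tsmall}.}
Fix $\ell$ and condition on an atom of $\cF_\ell$. The $D_{n,j}$ with
$j>\ell$ remain martingale differences, with the same conditional
variances. The first $\ell$ indices contribute $o(\sqrt n)$ to
$\wt S_n$ and $o(n)$ to the sums in \eqref{bracket}. So on every atom,
$\wt S_n/\sqrt{C_Sn}$ is asymptotically standard normal. Since $G_\ell$
is constant on the atoms,
\[
  \bigl(G_\ell,\ \wt S_n/\sqrt{C_Sn}\bigr)\tod(G_\ell,\cN)
  \qquad(n\to\infty),
\]
with $\cN$ independent of the keys. Let $\ell\to\infty$. By
$G_\ell\to K$ and \eqref{L2}, we conclude that
\[
  \Bigl(\frac{\wt X_n}{\sqrt{\V(X_n)}},
  \frac{\wt S_n}{\sqrt{\V(S_n)}}\Bigr)\tod(X,\cN),
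  \qquad X:=C_K^{-1/2}K .
\]

It remains to change the normalization. Let $a_1,a_2$ be the standard
deviations of $X_n,S_n$, let $\rho$ be their correlation, and let
$\omega:=\sqrt{1-\rho^2}$. The formula for the square root of a
$2\times2$ matrix gives
\[
  \begin{pmatrix}a_1&0\\0&a_2\end{pmatrix}^{-1}\Cov(Q_n)^{1/2}
  =\frac1{\sqrt{a_1^2+a_2^2+2a_1a_2\omega}}
  \begin{pmatrix}a_1+a_2\omega&\rho a_2\\
  \rho a_1&a_2+a_1\omega\end{pmatrix}.
\]
This tends to the identity because $\rho\to0$, so the two
normalizations have the same limit.

The pair $(X,\cN)$ solves \eqref{fixsmall}, by \eqref{fixK} and because
$\sum_rV_r^{1/2}\cN^{(r)}$ is standard normal given $V$ and the
$X^{(r)}$. Conversely, by the iteration in Section~\ref{common}, any
centered solution $(X^*,Z)$ with unit variances has the law of
$(C_K^{-1/2}b_\ell,\sum_vL_v^{1/2}Z_v)$ plus a term tending to $0$ in
$L_2$. By \eqref{Lv}, $\max_vL_v\to0$ in probability. Lindeberg's
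theorem, applied given the spacings, shows that the second coordinate is
asymptotically standard normal and independent of the first. Hence
$(X^*,Z)\eqd(X,\cN)$.\qed

\section{An extension}\label{ext}

The following statement was conjectured in \cite[Sec.~4.4]{CFHN}.

\begin{cor}
For every $m\ge3$, both $(K_n-\E K_n)/n$ and $(N_n-\E N_n)/(\phi n)$
converge almost surely to $K$.
\end{cor}

\begin{proof}
Let $X_n\in\{K_n,N_n/\phi\}$. By \eqref{K}, \eqref{N} and \eqref{rough},
$\E(\wt X_n-(n+1)G_n)^2=O(n^{2-\ve})$ for some $\ve>0$. Choose an
integer $r>1/\ve$. By the Borel--Cantelli lemma, $\wt X_n/n\to K$ almost
surely along $n_j=j^r$. Differentiating \eqref{inc} at $s=2$ and taking
expectations gives $\E d_n=2\phi H_n+O(1)$. Hence
$\E X_{n_{j+1}}-\E X_{n_j}=O(j^{r-1}\log j)=o(n_j)$. Since $X_n$ is
nondecreasing and $n_{j+1}/n_j\to1$, the convergence extends to all $n$.
\end{proof}

The analogues for fringe-balanced trees and quadtrees, which
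\cite{CFHN} states without proof, are not treated here.

\end{document}
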